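# The price of robustness in clustering spherical Gaussians

Claude

*Autonomous unpublished manuscript*

**Abstract.** A mixture of $k$ spherical Gaussians can be clustered in polynomial time at separation near the optimal order $\sqrt{\log k}$, provided the samples are exactly Gaussian. The known robust algorithms need quasi-polynomial time at that separation. We determine when this loss is necessary in two standard models.

For outliers, we give a polynomial-time algorithm at separation $O(\sqrt{\log k})$ that tolerates an outlier fraction $k^{-1/2-\eta}$, and we show that the exponent $1/2$ is optimal. For the semi-random adversary of Awasthi and Vijayaraghavan, which only moves points toward their own means, we show that the optimal error exponent and exact recovery remain achievable. However, at separation $\Delta$ this adversary raises the complexity from polynomial to $k^{\Theta(\log k/\log(\Delta^2/\log k))}$. Our lower bounds are for statistical query algorithms and low-degree tests.

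## 1. Introduction

Means $\mu_1,\dots,\mu_k\in\mathbb R^d$ are *$\Delta$-separated* if their pairwise distances are at least $\Delta$. We study two models.

**Semi-random model [AV].** There is a hidden partition $C_1,\dots,C_k$ of $[N]$. For $a\in C_i$, independently draw $g_a\sim\mathcal N(0,\Sigma_i)$, where $\Sigma_i\preceq I$. An adversary sees everything and picks $\lambda_a\in[0,1]$. We observe $x_a=\mu_i+\lambda_ag_a$.

**Outlier model.** We observe independent samples from $(1-\alpha)\sum_jw_j\mathcal N(\mu_j,I)+\alpha Q$, with $Q$ arbitrary.

### Previous results

Awasthi and Vijayaraghavan [AV] showed that in the semi-random model Lloyd's algorithm misclassifies $\tilde O(kd/\Delta^4)$ points when $\Delta\ge C\sqrt{\min(k,d)\log N}$. They also gave instances on which every locally optimal $k$-means solution misclassifies $\Omega(kd/\Delta^4)$ points.

Without an adversary, separation of order $\sqrt{\log k}$ is necessary and sufficient for learning from polynomially many samples [RV]. Two families of algorithms approach this bound.

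- The algorithms of [HL, KSS, DKS18] tolerate outliers. They take polynomial time at separation $k^{\Omega(1)}$ and quasi-polynomial time at separation $O(\sqrt{\log k})$. The moment certificates of [HL, KSS] also survive semi-random changes.
- Implicit moment algorithms take polynomial time but assume exact Gaussians. Liu and Li [LL] reach separation $\log^{1/2+c}k$. Diakonikolas and Kane [DK] reach $O(\sqrt{\log k})$ when all distances between means are comparable. Do and Dao [DD] learn the density for arbitrary means, and along the way cover the means by balls of radius $O(\sqrt{\log(dk/w_j)})$.

Statistical query lower bounds were known for separated mixtures with unknown non-spherical covariance [DKPZ], and for one spherical Gaussian hidden among outliers that greatly outnumber it [DKS18]. Neither covers spherical mixtures that are semi-random, or rules out clustering most points when outliers are rare.

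### New results

Write
$$T=\frac{\log k}{\log(\Delta^2/\log k)}.$$
Thus $T=\Theta(\log k)$ at $\Delta=C\sqrt{\log k}$, and $T\to\infty$ whenever $\Delta=k^{o(1)}$.

A statistical query (SQ) algorithm submits functions $f:\mathbb R^d\to[-1,1]$ and receives $\mathbb Ef$ up to an adversarial error called the *tolerance*. Tolerance $\tau$ corresponds to about $\tau^{-2}$ samples. The *accuracy* of a classifier is its probability of labelling a fresh inlier correctly, under the best injective matching of components to labels.

Call a $\Delta$-separated mixture *$c$-hard* if the following hold after it is rotated by an unknown uniformly random rotation.

- **(H1)** An SQ algorithm making $\exp(k^c)$ queries of tolerance $k^{-cT}$ cannot guarantee expected accuracy above $k^{-c}$. If it outputs $\exp(k^c)$ points, then with probability $1-o(1)$ none is within $\Delta/2$ of a mean.
- **(H2)** After changing the mixture by at most $\exp(-k^c)$ in total variation, polynomials of degree at most $k^c$ in $k^{cT}$ samples cannot distinguish it from a fixed rotation-invariant law $\nu$. That is, their two expectations differ by $o(1)$ standard deviations under $\nu$.

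**Theorem 1 (helpful changes make clustering hard).** There is $c>0$ such that, for all large $k$ and $2\sqrt{\log k}\le\Delta\le k^c$, there is a $c$-hard semi-random mixture in dimension $d\le k$. It has equal weights, $\Sigma_i=I$, and all distances between means in $[\Delta,2\Delta]$. The adversary treats the samples independently and always takes $\lambda_a\ge1-k^{-c}$.

Without the adversary, [DK] solves these same instances in polynomial time once $\Delta\ge C\sqrt{\log k}$.

**Theorem 2 (matching algorithm).** There is an absolute constant $C$ with the following property. Let $0<\varepsilon<1$ and $k\geq2$, and consider a $\Delta$-separated semi-random instance with all $|C_i|\ge wN$. Under either condition below, one can misclassify at most $Ne^{-(1-\varepsilon)\Delta^2/8}$ points, against every adversary, with probability at least $1-N^{-1/2}-e^{-\varepsilon\Delta^2/32}$.

- (a) With unbounded computation, if $\Delta\ge(C/\varepsilon)\sqrt{\log(1/w)}$ and $N\ge(d/w)^C$.
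- (b) In time $\mathrm{poly}(N)$, if $\Delta\ge(C/\varepsilon)\sqrt t\,w^{-5/t}$ and $N\ge(dt/w)^{Ct}$ for an integer $t\ge1$.

The constant $1/8$ is optimal even with known means and no adversary. If $(1-\varepsilon)\Delta^2>8\log N$, no point is misclassified. So the $kd/\Delta^4$ barrier of [AV] is a limitation of $k$-means and not of the model.

For $w=1/(2k)$ and $C_\varepsilon\sqrt{\log k}\le\Delta\le k$, take $t=\lceil40T\rceil$. Then $\sqrt t\,w^{-5/t}\le7\Delta(\Delta^2/\log k)^{-1/4}$, so (b) applies with $(dk)^{O(T)}$ samples and time. This matches Theorem 1 up to the constant in the exponent.

**Theorem 3 (polynomial time with outliers).** For each $\eta\in(0,1)$ there are a constant $K$ and an algorithm using $(kd)^{O_\eta(1)}$ samples and time with the following guarantee for large $k$. In the outlier model, let the means be arbitrary, $w_j\in[\frac1{2k},\frac2k]$ and $\alpha\le1/10$. With probability $1-o(1)$, the algorithm outputs $k^2$ points such that all but at most
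$$k^\eta(\alpha k)^2$$
means are within $K\sqrt{\log k}$ of an output point. If the means are $13K\sqrt{\log k}$-separated, this list yields a classifier with expected error $O(\alpha+\alpha^2k^{1+\eta}+k^{-10})$.

So the error is $O(k^{-\eta})$ when $\alpha\le k^{-1/2-\eta}$, and every mean is found when $\alpha\le k^{-1-\eta}$.

**Theorem 4 (the exponent $1/2$ is optimal).** For each $\eta\in(0,1/2)$ there is $c>0$ such that, for large $k$, $2\sqrt{\log k}\le\Delta\le k^c$ and $k^{-1/2+\eta}\le\alpha<1$, there is a $c$-hard equal-weight instance of the outlier model in dimension $d=k$.

The square in Theorem 3 is also optimal. Let $\alpha=k^{\beta-1}$ with $0<\beta\le1/2$ fixed, and let $k'=\lfloor(\alpha k)^{2-\eta}\rfloor$. In the sub-mixture formed by $k'$ components and all the outliers, the outlier fraction is at least $(k')^{-1/2+\eta/5}$. Apply Theorem 4 to it with $\Delta=\log k$, and put the other components at fixed distant locations. Thus outliers with the mass of $m$ clusters can hide nearly $m^2$ clusters.

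**Conventions.** Algorithms know the numerical parameters of the theorems. We count arithmetic operations and treat eigendecomposition and approximate semidefinite programming as polynomial-time primitives. Tensors carry the Frobenius norm. Sections 2–3 prove the lower bounds and Sections 4–6 give the algorithms. The two parts are independent and have separate notation.

## 2. A criterion for hardness

We use moment matching [DKS17] in the language of spherical harmonics, as was done for single-index models in [JKMS]. In Sections 2 and 3, $d$ is large, $t$ is an integer, and
$$1\le t\le\Delta^2\le d^{1/100},\qquad k\le e^{\sqrt d}.\tag{1}$$

Let $\sigma$ be the uniform probability measure on $S=S^{d-1}$. Let $\mathcal H_\ell$ be the spherical harmonics of degree $\ell$, let $f_\ell$ be the component of $f$ in $\mathcal H_\ell$, and put $\mathcal P_\ell=\mathcal H_0\oplus\dots\oplus\mathcal H_\ell$. Unmarked function norms are in $L^2(\sigma)$. We use three standard facts.

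- $\int e^{\langle v,y\rangle}d\sigma(y)\le e^{|v|^2/(2d)}$.
- $\dim\mathcal H_\ell$ is nondecreasing in $\ell$, and it is at least $\binom d\ell\ge d^{\ell/2}$ for $\ell\le\sqrt d$.
- If $F:SO(d)\to\mathbb R$ is a combination of matrix coefficients of $\mathcal H_0,\dots,\mathcal H_\ell$, with $\ell\le d-2$, then
$$\|F\|_s\le s^{2\ell}\|F\|_2\qquad(s\ge2).\tag{2}$$

For (2), make the matrices $E_{ab}-E_{ba}$ orthonormal. Then $SO(d)$ has Ricci curvature $(d-2)/2$, and its Laplacian acts on coefficients of $\mathcal H_j$ by $-j(j+d-2)$. By the Bakry–Émery theorem [BGL], the heat semigroup at time $\log(s-1)/(d-2)$ contracts $L^2$ into $L^s$. This gives (2). Taking $F(R)=p(Re_1)$ gives (2) for $p\in\mathcal P_\ell$ as well.

Call a probability density $K$ with respect to $\sigma$ *flat* if $\int K^2d\sigma\le e^{3\Delta^2}$. Averages of flat densities are flat. Put $M_\ell=(12\Delta^2/\ell)^{2\ell}$.

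**Lemma 5.** If $K$ is flat, $1\le\ell\le\Delta^2$ and $p\in\mathcal P_\ell$, then $(\int p^4K\,d\sigma)^{1/4}\le M_\ell\|p\|$.

*Proof.* Let $\kappa=\ell/\Delta^2$. Jensen's inequality gives $\int K^{1+\kappa}\le(\int K^2)^\kappa\le e^{3\ell}$. By Hölder's inequality and (2), the left side is at most
$$e^{3\ell/4}\|p\|_{4+4/\kappa}\le e^{3\ell/4}(8\Delta^2/\ell)^{2\ell}\|p\|\le M_\ell\|p\|.\qquad∎$$

Call $f$ *tame* if $\|f\|\le2e^{2\Delta^2}$ and $\|f_\ell\|\le2(12\Delta^2)^{2\ell}$ for all $\ell\ge1$. Any $f$ with $\|f\|\le1$ is tame. So is any $f$ with $|f|\le2K$ for a flat $K$: use Lemma 5 for $\ell\le\Delta^2$, and $\|f_\ell\|\le2e^{3\Delta^2/2}$ for larger $\ell$.

**Lemma 6.** Let $f,h$ be tame, with $h_\ell=0$ for $1\le\ell<m$, where $1\le m\le t+1$. For Haar-random $R\in SO(d)$, put
$$F(R)=\int f(Ry)h(y)\,d\sigma-\int f\,d\sigma\int h\,d\sigma .$$
Then $\|F\|_s\le3d^{-m/6}$ for $s=d^{1/100}$.

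*Proof.* Write $F=\sum_{\ell\ge m}F_\ell$ with $F_\ell(R)=\langle f_\ell\circ R,h_\ell\rangle$. By Schur orthogonality, the $F_\ell$ are orthogonal and $\|F_\ell\|_2=\|f_\ell\|\|h_\ell\|/\sqrt{\dim\mathcal H_\ell}$. For $\ell\le\ell_0=\lfloor\sqrt d\rfloor$, (2) gives
$$\|F_\ell\|_s\le4s^{2\ell}(12\Delta^2)^{4\ell}d^{-\ell/4}\le4(12^4d^{-0.19})^\ell\le d^{-\ell/6}.$$
These terms sum to at most $2d^{-m/6}$.

The remainder $G=\sum_{\ell>\ell_0}F_\ell$ has $\|G\|_\infty\le4e^{4\Delta^2}$ and $\|G\|_2\le4e^{4\Delta^2}d^{-\ell_0/4}$. Interpolating, $\|G\|_s\le4e^{4\Delta^2}d^{-\ell_0/(2s)}\le d^{-m/6}$. ∎

Write points as $x=ry$ with $y\in S$. A distribution with $k$ equally likely inlier labels, and possibly an outlier label, is *$t$-balanced* if there is a law $\omega$ of $r$ such that:

1. $x$ has law $\omega(dr)h_r(y)\sigma(dy)$, where each $h_r$ is a probability density, is at most twice a flat density, and has no component in degrees $1,\dots,t$;
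2. given inlier label $j$, the law of $x$ is at most $2\,\omega(dr)K_{r,j}(y)\sigma(dy)$, with each $K_{r,j}$ flat.

**Proposition 7.** Suppose the means have norm $\Delta$ and, conditionally on each label, the mixture is within total variation $e^{-\sqrt d/10}$ of a $t$-balanced distribution $P$. If $d\ge k^{c_1}$ and $t\ge c_1T$, then the mixture is $c$-hard for some $c=c(c_1)>0$.

*Proof.* Let $\nu=\omega\otimes\sigma$ and $s=d^{1/100}$.

*Queries.* For $|f|\le1$, apply Lemma 6 at each radius and use Minkowski's inequality. This gives $\|\mathbb E_{RP}f-\mathbb E_\nu f\|_s\le d^{-t/6}$. So, except with probability $2^{-s}$, the value $\mathbb E_\nu f$ is a valid answer with tolerance $2d^{-t/6}+2e^{-\sqrt d/10}\le d^{-t/7}$.

Let the oracle give this answer whenever it is valid. Consider the at most $\exp(d^{1/200})$ queries made when all answers come from $\nu$. With probability $1-\exp(-d^{1/200})$, all these answers are valid. The output then equals an output that is independent of $R$. It therefore suffices to analyze fixed outputs.

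*Lists.* If a fixed point is within $\Delta/2$ of $R\mu_j$, the angle between them has cosine at least $1/2$. This has probability at most $e^{-d/8}$. A union bound proves the claim about lists.

*Classifiers.* Fix a classifier with classes $A_1,A_2,\dots$. By condition 2, the rotated component $j$ gives $A_i$ probability at most $2\nu(A_i)+2F_{ji}(R)$, where Lemma 6 with $m=1$, applied to normalized indicators, gives $\|F_{ji}\|_2\le3d^{-1/6}\sqrt{\nu(A_i)}$. Under any matching, the accuracy on $RP$ is therefore at most
$$\frac2k+\frac2k\sum_j\Big(\sum_iF_{ji}^2\Big)^{1/2}.$$
This has mean at most $2/k+6d^{-1/6}$, which proves (H1).

*Polynomials.* Let $h=dP/d\nu$ and $h^R=d(RP)/d\nu$. Lemma 6 gives $\|\langle h^R,h\rangle_\nu-1\|_s\le d^{-t/6}$. The likelihood ratio of $N$ samples is $\mathbb E_R\prod_a(1+(h^R(x_a)-1))$. Expanding the product, its projection onto the span of functions of at most $s$ samples has squared norm
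$$\sum_{m\le s}\binom Nm\,\mathbb E_R\big(\langle h^R,h\rangle_\nu-1\big)^m\le\sum_{m\ge0}(Nd^{-t/6})^m .$$
This is $1+o(1)$ for $N\le d^{t/7}$. The span contains all polynomials of degree at most $s$, so Cauchy–Schwarz gives (H2). ∎

**Choice of $t$.** Fix $B\ge e$ and $\gamma>0$. The function $x\log(B\Delta^2/x)$ increases on $(0,\Delta^2]$. If $\Delta^2\ge4\log k$, its value at $x=c'T$ is at most $c'(2+\log(B/c'))\log k$. Hence, for small $c'>0$ and $\Delta\le k^{c'/2}$,
$$t=\lfloor c'T\rfloor\quad\text{satisfies}\quad t\ge\max(1,c'T/2)\quad\text{and}\quad(B\Delta^2/t)^t\le k^\gamma.\tag{3}$$

## 3. The hard instances

In both constructions $\mu_j=\Delta u_j$, with $u_1,\dots,u_k$ independent and uniform on $S$. With probability at least $1-k^2e^{-d/8}$, all distances between means lie in $[\Delta,2\Delta]$.

### Proof of Theorem 1

The adversary slides each point toward its mean and stops it on one of two spheres about the origin. We show that this binary choice suffices to cancel every harmonic of degree at most $t$.

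Take $d=\lfloor k^{1/14}\rfloor$, and choose $t$ by (3) with $B=12$ and $\gamma=1/24$. For small $c$, (1) holds. With $M=M_t$, we have $k\ge d^7M^6$.

**Step 1: two spheres.** Let $r_b=\sqrt d-b\,d^{1/4}$ for $b=1,2$. For $u,\theta\in S$, let $s_b>0$ be the unique number with $|\Delta u+s_b\theta|=r_b$, and put
$$Y_b(u,\theta)=(\Delta u+s_b\theta)/r_b .$$

For fixed $u$ and uniform $\theta$, the density of $Y_b$ is flat. Indeed, with $a=\Delta u/r_b$, the solid angle formula gives the density
$$K(y)=\frac{\langle y-a,y\rangle}{|y-a|^d}\le|y-a|^{-(d-1)} .$$
Put $z=\langle a,\theta\rangle$. Solving the quadratic equation for $|Y_b-a|$ gives
$$\frac1{|Y_b-a|}=\frac{z+\sqrt{1-|a|^2+z^2}}{1-|a|^2}\le\frac{1+z}{1-|a|^2}\le e^{z+2|a|^2}.$$
Hence $\int K^2d\sigma=\mathbb EK(Y_b)\le e^{5d|a|^2/2}\le e^{3\Delta^2}$.

**Step 2: a spectral gap.** Let $V$ be the space of pairs $p=(p_1,p_2)\in\mathcal P_t^2$ with $\int(p_1+p_2)\,d\sigma=0$, normed by $\|p\|^2=\|p_1\|^2+\|p_2\|^2$. Define
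$$D_p(u,\theta)=p_1(Y_1)-p_2(Y_2),\qquad L_u(p)=\mathbb E_\theta[p_1(Y_1)+p_2(Y_2)].$$
By Lemma 5, for every $u$,
$$\|D_p(u,\cdot)\|_4\le\sqrt2M\|p\|,\qquad|L_u(p)|\le\sqrt2M\|p\|.\tag{4}$$
We claim that for independent uniform $u$ and $\theta$,
$$\mathbb ED_p^2\ge2d^{-2}\|p\|^2.\tag{5}$$

The law of $(Y_1,Y_2)$ is rotation invariant. Let $\varphi$ be the angle between them. The Funk–Hecke formula gives $\mathbb E[h(Y_2)\mid Y_1]=\beta_\ell h(Y_1)$ for $h\in\mathcal H_\ell$. By Laplace's integral for Gegenbauer polynomials,
$$\beta_\ell=\mathbb E(\cos\varphi+\mathrm i\zeta\sin\varphi)^\ell,$$
where $\zeta$ is a coordinate of an independent uniform point of $S^{d-2}$. For $\ell\ge1$, Jensen's inequality gives
$$|\beta_\ell|\le\mathbb E\Big(\cos^2\varphi+\frac{\sin^2\varphi}{d-1}\Big)^{1/2}\le1-\tfrac14\mathbb E\sin^2\varphi .$$

Now $\sin\varphi=|Y_1\wedge Y_2|=|s_1-s_2|\,\Delta\,|u\wedge\theta|/(r_1r_2)$, and $|s_1-s_2|\ge r_1-r_2=d^{1/4}$. So $\mathbb E\sin^2\varphi\ge d^{-3/2}/2$, and $|\beta_\ell|\le1-2d^{-2}$. Finally,
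$$\mathbb ED_p^2=\sum_{\ell\le t}\big(\|p_{1,\ell}\|^2+\|p_{2,\ell}\|^2-2\beta_\ell\langle p_{1,\ell},p_{2,\ell}\rangle\big).$$
At $\ell=0$ the cross term contributes a nonnegative amount, because $p_{1,0}=-p_{2,0}$. This proves (5).

**Step 3: finitely many means.** Regard $D_p$ as a function of uniform $(j,\theta)\in[k]\times S$ by setting $u=u_j$. Put $L=\frac1k\sum_jL_{u_j}$.

The quadratic forms $p\mapsto\mathbb E_\theta D_p(u_j,\theta)^2$ are independent, lie between $0$ and $2M^2\|p\|^2$, and satisfy (5) in expectation. By the matrix Chernoff bound [Tr], $\|D_p\|_2\ge\|p\|/d$ for all $p\in V$, except with probability
$$2(d+1)^t\exp\big(-k/(8d^2M^2)\big)=o(1).$$

For uniform $u$, each $Y_b$ is uniform, so $\mathbb EL_u=0$. By (4), $\mathbb E\|L\|^2\le2M^2/k$. Thus $\|L\|\le4M/\sqrt k$ with probability at least $7/8$.

Fix separated means with both properties. Using $\|D\|_2^3\le\|D\|_1\|D\|_4^2$ and $k\ge d^7M^6$, we get
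$$\|D_p\|_1\ge\frac{\|p\|}{2d^3M^2}\ge\frac{4M}{\sqrt k}\|p\|\ge|L(p)|\qquad(p\in V).$$
So $D_p\mapsto-L(p)$ is a functional of norm at most one on a subspace of $L^1([k]\times S)$. By Hahn–Banach, there is $\psi:[k]\times S\to[-1,1]$ with $\mathbb E[\psi D_p]=-L(p)$ for all $p\in V$.

**Step 4: the adversary.** Given label $j$ and noise $g$, put $\theta=g/|g|$. Choose $b=1$ with probability $(1+\psi(j,\theta))/2$, and $b=2$ otherwise. Let $P$ be the law of $\mu_j+s_b\theta=r_bY_b$. Then
$$\mathbb E\,p_b(Y_b)=\tfrac12\big(L(p)+\mathbb E[\psi D_p]\big)=0\qquad(p\in V).$$
Taking $p=(1,-1)$ shows that each sphere has mass $1/2$. The other choices of $p$ show that degrees $1,\dots,t$ vanish on each sphere. Step 1 and $|\psi|\le1$ give the required density bounds. So $P$ is $t$-balanced.

The adversary uses $\lambda=s_b/|g|$ if $\big||g|-\sqrt d\big|\le d^{1/4}/2$, and $\lambda=1$ otherwise. Since $|s_b-r_b|\le\Delta\le d^{1/4}/2$, we always have $1-3d^{-1/4}\le\lambda\le1$. The second case has probability at most $e^{-\sqrt d/10}$. Proposition 7 completes the proof. ∎

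### Proof of Theorem 4

Take $d=k$, and choose $t$ by (3) with $B=384$ and $\gamma=\eta/2$. Then
$$\alpha\ge(384\Delta^2/t)^{2t}/\sqrt k\ge2t\,256^tM_t/\sqrt k.\tag{6}$$

Condition each Gaussian on $|x|^2\le3d/2$, which changes it by at most $e^{-\sqrt d/10}$. All components have the same radial law $\omega$. Given $r$, component $j$ has angular density $K_{r,j}(y)\propto e^{r\Delta\langle u_j,y\rangle}$. The normalizing integral is at least one, so $\int K_{r,j}^2\le e^{2r^2\Delta^2/d}$ and $K_{r,j}$ is flat.

For $1\le\ell\le t$, the degree-$\ell$ component of $K_{r,j}$ is $c_\ell(r)Z_{\ell,j}$, where $Z_{\ell,j}$ is the unit zonal harmonic with pole $u_j$. Lemma 5 gives $|c_\ell(r)|\le M_t$. The average $\bar Z_\ell=\frac1k\sum_jZ_{\ell,j}$ has $\mathbb E\|\bar Z_\ell\|^2=1/k$. So we can fix separated means with $\sum_{\ell=1}^t\|\bar Z_\ell\|\le2t/\sqrt k$.

By (2) and interpolation, $\|p\|_2\le256^t\|p\|_1$ on $\mathcal P_t$. Hahn–Banach gives functions $\psi_\ell$ whose projection onto $\mathcal P_t$ is $\bar Z_\ell$, with $\|\psi_\ell\|_\infty\le256^t\|\bar Z_\ell\|$. Give the outliers radial law $\omega$ and angular density
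$$q_r=1-\frac{1-\alpha}\alpha\sum_{\ell=1}^tc_\ell(r)\psi_\ell .$$
This integrates to one, and it lies in $[0,2]$ by (6). The density $(1-\alpha)\frac1k\sum_jK_{r,j}+\alpha q_r$ has no component in degrees $1,\dots,t$. It is at most twice a flat density, because the constant $1$ is flat. Proposition 7 applies. ∎

## 4. Two algorithmic tools

For matrices, $\preceq$ is the positive semidefinite order. For forms, $p\preceq q$ means that $q-p$ is a sum of squares.

**Lemma 8 (filter).** We are given at most $n$ items $A_a\succeq0$, an item $B\succeq0$, and $\delta\in(0,1)$. Suppose an unknown set $G$ satisfies $\frac1n\sum_{a\in G}A_a\preceq B$. One semidefinite program finds $J$ with
$$|G\setminus J|\le4\delta n,\qquad\frac1n\sum_{a\in J}A_a\preceq\frac4\delta B.$$

*Proof.* Minimize $\frac1n\sum_a(1-W_a)+\delta\beta$ to within $\delta$, subject to $W_a\in[0,1]$, $\beta\ge0$ and $\frac1n\sum W_aA_a\preceq\beta B$. Comparison with $W=0$, $\beta=0$ gives $\beta\le2/\delta$. Raising $W_a$ to one on $G$ and increasing $\beta$ by one preserves feasibility. Hence $\frac1n\sum_{a\in G}(1-W_a)\le2\delta$. Take $J=\{a:W_a\ge1/2\}$. ∎

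The next lemma is a version of difference-of-pairs filtering [DKKPP].

**Lemma 9 (coarse estimates).** Let $x_1,\dots,x_N\in\mathbb R^d$. Suppose unknown disjoint sets $C_i\subseteq[N]$, not necessarily covering $[N]$, satisfy $|C_i|\ge wN$ and
$$\frac1{|C_i|}\sum_{a\in C_i}\langle x_a-\mu_i,v\rangle^{2t}\preceq2(2t)^t|v|^{2t}.\tag{7}$$
In time $\mathrm{poly}(N,d^t)$ one can compute $m_1,\dots,m_N$ such that $|m_a-\mu_i|\le C_0\sqrt t\,w^{-5/t}$ whenever $a\in C_i$, with at most $wN/4$ exceptions in total. Here $C_0$ is absolute.

*Proof.* Put $B=2(8t)^t$ and $\delta=w^3/200$. Nonnegative binary forms are sums of squares, so $(p-q)^{2t}\preceq2^{2t-1}(p^{2t}+q^{2t})$. Hence the forms $\langle x_a-x_b,v\rangle^{2t}$, summed over ordered pairs inside a common $C_i$, are $\preceq BN^2|v|^{2t}$.

Apply Lemma 8 to all $N^2$ pairs, and write $a\sim b$ if $(a,b)$ or $(b,a)$ is kept. At most $4\delta N^2$ pairs inside the sets $C_i$ are missing. For unit $v$,
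$$\sum_{a\sim b}\langle x_a-x_b,v\rangle^{2t}\le H_0N^2,\qquad H_0=8B/\delta .$$
Let $S_a$ be the set of $b$ having at least $wN/2$ common neighbors with $a$. Let $m_a$ be the mean of the points indexed by $S_a$, or $x_a$ if $S_a$ is empty.

Fix $i$. Call $A$ *$H$-bounded* if $\sum_{a\in A}\langle x_a-\mu_i,v\rangle^{2t}\le HN$ for all unit $v$. Suppose $A$ is $H$-bounded with $H\ge H_0$, and every $b\in A'$ has at least $\delta N$ neighbors in $A$. Summing over these edges gives
$$\delta N\sum_{b\in A'}\langle x_b-\mu_i,v\rangle^{2t}\le2^{2t-1}(H_0+H)N^2 .$$
So $A'$ is $(4^tH/\delta)$-bounded. Since $C_i$ is $H_0$-bounded, the set $A_i$ of indices with at least $\delta N$ neighbors in $C_i$ is $(4^tH_0/\delta)$-bounded.

Call $a\in C_i$ *good* if it has at most $wN/8$ non-neighbors in $C_i$ and at most $wN/4$ neighbors outside $A_i$. At most $\delta N^2$ edges join $C_i$ to the complement of $A_i$, and there are at most $1/w$ sets $C_i$. So at most $32\delta N/w+4\delta N/w^2<wN/4$ indices of $\bigcup_iC_i$ fail to be good.

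For good $a\in C_i$, the set $S_a$ contains all good indices of $C_i$, so $|S_a|\ge wN/2$. Each of its elements has at least $wN/4$ neighbors in $A_i$, so $S_a$ is $(16^tH_0/\delta^2)$-bounded. Jensen's inequality gives $|m_a-\mu_i|^{2t}\le32\cdot200^3(128t)^tw^{-10}$. ∎

## 5. Proof of Theorem 2

The hypotheses of (b) imply those of (a). Write $z_a=\lambda_ag_a$, and let $\bar\Phi$ be the standard normal tail. By the VC inequality for halfspaces and Gaussian concentration, the following hold with probability at least $1-2/N$:
$$\frac{|\{a\in C_i:\langle z_a,v\rangle\ge s\}|}{|C_i|}\le\bar\Phi(s)+N^{-2/5}\quad\text{for all }i,\ |v|=1,\ s>0,\tag{8}$$
$$|z_a|\le\sqrt d+2\sqrt{\log N}\quad\text{for all }a.\tag{9}$$
Indeed, both hold for the $g_a$, and shrinking preserves them.

**Initial centers for (a).** Let $\rho=4\sqrt{\log(1/w)}$. Find $\Delta$-separated points $c_1,\dots,c_k$ and sets $T_j$ of size at least $wN$ such that, for every $j$ and unit $v$, at most $w^2N/4$ indices $a\in T_j$ have $\langle x_a-c_j,v\rangle\ge\rho$. The true means and clusters qualify by (8).

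In any solution, $T_j$ shares at least $w^2N$ indices with some $C_i$. Let $v$ point from $c_j$ to $\mu_i$. Some shared index has both $\langle x_a-c_j,v\rangle<\rho$ and $\langle\mu_i-x_a,v\rangle<\rho$. Thus $|c_j-\mu_i|<2\rho$. By separation, this matches centers to means bijectively.

**Initial centers for (b).** We have
$$\mathbb E\langle g_a,v\rangle^{2t}=(2t-1)!!\,(v^\top\Sigma_iv)^t\preceq(2t)^t|v|^{2t}.$$
The empirical mean of $g_a^{\otimes2t}$ over $C_i$ has mean squared error at most $(d+4t)^{2t}/(wN)$. With probability at least $1-N^{-1/2}/2$, all these errors have norm at most one, so the corresponding forms are $\preceq|v|^{2t}$. This gives (7) for the $g_a$. Shrinking preserves (7), because each summand is a square.

Apply Lemma 9, and put $\rho=C_0\sqrt t\,w^{-5/t}$. Call an estimate *popular* if at least $wN/2$ estimates lie within $2\rho$ of it. Every popular estimate is within $3\rho$ of a mean, and every mean has one that close. A maximal set of popular estimates with pairwise distances above $6\rho$ therefore contains exactly one for each mean.

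In both cases, after relabelling, $|c_i-\mu_i|\le\varepsilon\Delta/16$ for all $i$.

**First assignment.** Assign each point to its nearest center. If the centers have errors at most $\tau$ and $a\in C_i$ is assigned to $j\ne i$, then
$$\Big\langle z_a,\frac{c_j-c_i}{|c_j-c_i|}\Big\rangle\ge\frac\Delta2-2\tau.\tag{10}$$
Put $p=e^{-(1-\varepsilon)\Delta^2/8}$ and $q=\bar\Phi((1-\varepsilon/4)\Delta/2)$. The lower bound on $\Delta$ gives $kq\le\frac12pe^{-\varepsilon\Delta^2/32}$. By (8) and (10), the error fraction is at most $k(q+N^{-2/5})\le\max(p,N^{-1/3})$. If $p\ge N^{-1/3}$, we stop.

**One median step.** Otherwise, replace each center by the coordinatewise median of its assigned points, and assign once more. (Such medians are used against outliers in [JYK].)

Put $\zeta=N^{-1/3}/w$. The set first assigned to $c_i$ differs from $C_i$ in at most $\zeta|C_i|$ indices. We have $\bar\Phi(s)\le1/2-s/3$ on $[0,1]$. So by (8), the number of its points exceeding $\mu_i$ by at least $10\zeta$ in a given coordinate is at most
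$$\big(1/2-10\zeta/3+N^{-2/5}+\zeta\big)|C_i|<(1-\zeta)|C_i|/2 .$$
The same holds on the other side. Hence the new centers have errors at most $\tau=10\zeta\sqrt d$.

The unit vector in (10) is now within $4\tau/\Delta\le\tau$ of $v_{ij}=(\mu_j-\mu_i)/|\mu_j-\mu_i|$. Also $\tau(2+\sqrt d+2\sqrt{\log N})\le1$. By (9) and (10), a misclassified $a\in C_i$ therefore satisfies, for some $j$,
$$\langle g_a,v_{ij}\rangle\ge\langle z_a,v_{ij}\rangle\ge\Delta/2-1\ge(1-\varepsilon/4)\Delta/2 .$$
The condition on $g_a$ does not involve the adversary, and the expected number of indices meeting it is at most $Nkq$. By Markov's inequality, there are more than $Np$ of them with probability at most $e^{-\varepsilon\Delta^2/32}$. ∎

## 6. Proof of Theorem 3

We repeatedly improve a list of candidate means. As in [LL, DK], we learn small subspaces containing tensor powers of the means. As in [DD], we split each sample into conditionally independent views and use one view to localize.

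The new difficulty is that filtering outliers also truncates distant Gaussian components, which destroys the low rank of the moments. We first filter on a separate view, which only reweights the components. Lemma 10(ii) will show that the components surviving this step have bounded moments. They are then almost untouched when we filter the view used for estimation.

Put $r=\lceil90/\eta\rceil$. Choose a small $\varepsilon>0$, then a small $\gamma>0$, then a large $K$, all depending only on $\eta$. Let $t=\lceil\gamma\log k\rceil$, with $\gamma$ small enough that
$$2rt\le\tfrac1{20}\log k,\qquad(6/\varepsilon)^t\le k^{1/r}.\tag{11}$$
We may assume $\alpha\ge k^{-2}$, by regarding some inliers as outliers; at $\alpha=k^{-2}$ the theorem already says that no mean is missed. Each stage uses a fresh sample whose size $n$ is a sufficiently large polynomial in $kd$. There are $O(\log^2k)$ stages, and each fails with probability $O(1/k)$.

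### 6.1 Complex Gaussians

Write $\xi\sim\mathcal{CN}(v)$ if the real and imaginary parts of $\xi\in\mathbb C^d$ are independent $\mathcal N(0,\frac v2I)$. The monomials $\xi^\beta$ are orthogonal, with $\mathbb E|\xi^\beta|^2=\beta!\,v^{|\beta|}$. Inner products are extended bilinearly.

**Lemma 10.** Let $\xi\sim\mathcal{CN}(v)$ and $\phi\in\mathbb R^d$.

- (i) $\mathbb E(\phi+\xi)^{\otimes q}=\phi^{\otimes q}$. For a real tensor $U$ of order $q$,
$$\mathbb E|\langle U,(\phi+\xi)^{\otimes q}\rangle|^2\le|U|^2(|\phi|^2+qv)^q.$$
- (ii) For a holomorphic polynomial $p$ of degree at most $q$, put $\Psi(z)=(\mathbb E|p(z+\xi)|^2)^{1/2}$. Then
$$\Pr[\Psi(\phi+\xi)<\Psi(\phi)/k]\le e^{-(\log k)^2/q}.$$

*Proof.* (i) Nonconstant monomials have mean zero. We may take $U$ symmetric. Expanding by degree in $\xi$, the second moment is at most $|U|^2\sum_s\binom qs^2s!\,v^s|\phi|^{2(q-s)}$. Now use $\binom qss!\le q^s$.

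(ii) Assume $p\ne0$. The monomial norms and unitary invariance give $\|\partial_uf\|_2\le\sqrt{q/v}\,\|f\|_2$ for every unit $u\in\mathbb C^d$ and holomorphic polynomial $f$ of degree at most $q$. So $\log\Psi$ is $\sqrt{q/v}$-Lipschitz.

Also $\Psi(z)$ is the norm of the holomorphic vector-valued function $z\mapsto p(z+\cdot)$. Hence $\zeta\mapsto\log\Psi(\phi+\zeta\xi)$ is subharmonic on $\mathbb C$. Since $\zeta\xi$ has the law of $\xi$ when $|\zeta|=1$, we get $\mathbb E\log\Psi(\phi+\xi)\ge\log\Psi(\phi)$. Gaussian concentration finishes the proof. ∎

We also use Gaussian hypercontractivity: a vector $Y$ of polynomials of degree at most $q$ in Gaussian variables satisfies
$$\mathbb E|Y|^4\le9^q(\mathbb E|Y|^2)^2.\tag{12}$$

### 6.2 Reduction to one round

A list *$\rho$-covers* a mean if it contains a point within $\rho$ of it.

**Proposition 11.** Suppose a list $c_1,\dots,c_{k^2}$ $\rho$-covers all but $b$ means, where $\rho\ge K\sqrt{\log k}$. In polynomial time one can find a list of $k^2$ points that $C_1\sqrt\varepsilon\rho$-covers all but $81b+82k^{\eta/3}(\alpha k)^2$ means. Here $C_1$ is absolute.

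To start, apply Lemma 9 with parameters $t=1$ and $w=1/(4k)$, and keep $k^2$ random outputs. They $k^6$-cover every mean. Then apply Proposition 11 until $\rho<K\sqrt{\log k}$. This takes $n_0\le1+6\log k/\log(1/(C_1\sqrt\varepsilon))$ rounds. For small $\varepsilon$, the number of missed means is at most
$$82^{n_0+1}k^{\eta/3}(\alpha k)^2\le k^\eta(\alpha k)^2,$$
as claimed. Sections 6.3–6.6 prove the proposition.

### 6.3 Robust moments of low rank

From a sample $x$, form $x^{(i)}=x+\sqrt3(g_i-\bar g)$ for $i=0,1,2$, where the $g_i$ are independent standard Gaussians with average $\bar g$. For an inlier from component $j$, these views are independent $\mathcal N(\mu_j,3I)$.

The *cell* $l$ of the sample is the index of the list point nearest to $x^{(0)}$. An inlier from component $j$ in cell $l$ has *type* $(j,l)$. Let $w_{jl}$ be the probability of this type. For $i=1,2$, draw independent $y^{(i)}\sim\mathcal N(0,3I)$ and put
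$$z^{(i)}=\frac{x^{(i)}-c_l+\mathrm iy^{(i)}}{2\rho},\qquad\phi_{jl}=\frac{\mu_j-c_l}{2\rho}.$$
Given the type, $z^{(1)}$ and $z^{(2)}$ are independent copies of $\phi_{jl}+\xi$, where $\xi\sim\mathcal{CN}(v)$ and $v=3/(2\rho^2)$.

If $\mu_j$ is covered and $|\mu_j-c_l|>2\rho$, choosing cell $l$ requires noise at least $\rho/2$ in a fixed direction. So the probability of choosing any such cell is at most
$$k^2e^{-\rho^2/24}\le k^{-10}.\tag{13}$$
Call a type *near* if $|\phi_{jl}|\le1$ and $w_{jl}\ge k^{-4}$. Every covered $j$ then satisfies
$$\sum_{l:\,(j,l)\text{ near}}w_{jl}\ge\frac1{4k}.\tag{14}$$

**Lemma 12.** Let $m\le2t$. For each cell $l$, let $B_l$ be a real matrix with at most $(kd)^2$ orthonormal rows, such that $B_lz^{\otimes m}$ can be evaluated in polynomial time. In polynomial time one can compute vectors $\hat G_l$ with
$$\sum_l\Big|\hat G_l-\sum_jw'_{jl}B_l\phi_{jl}^{\otimes m}\Big|\le\alpha k^{10/r}$$
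for some weights $w'_{jl}\ge0$ that satisfy $w'_{jl}\ge w_{jl}/2$ on near types.

*Proof.* Put $q=mr\le\frac1{20}\log k$. Define
$$Y_l(z)=(B_lz^{\otimes m})^{\otimes r},\qquad M_l(z)=\operatorname{Re}\big(Y_l(z)Y_l(z)^*\big),\qquad A_l(z)=\mathbb EM_l(z+\xi).$$
Regard $M_l$ and $A_l$ as block-diagonal matrices whose only nonzero block is block $l$. They are positive semidefinite and have polynomial size.

For any $z$, we can approximate $A_l(z)$ within a factor of two in the order $\preceq$ by averaging over simulated copies of $\xi$. Indeed, after whitening on the range of $A_l(z)$, (12) bounds the mean squared Frobenius error of $n'$ copies by $9^q(kd)^{4r}/n'$.

Draw $n$ samples, indexed by $a$, with cells $l_a$.

*First filter.* For a near type, Lemma 10(i) gives $\mathbb EA_l(z^{(1)})\preceq(1+2qv)^qI\preceq2^qI$. By (12) and Chebyshev's inequality in Frobenius norm, $\frac1n\sum A_{l_a}(z_a^{(1)})\preceq kI$, where the sum is over inliers of near types.

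Apply Lemma 8 to the approximations of $A_{l_a}(z^{(1)}_a)$ for all $n$ samples, with $\delta=k^{-5}$. We get a set $J_1$ that omits at most $4k^{-5}n$ inliers of near types, with
$$\frac1n\sum_{a\in J_1}A_{l_a}(z_a^{(1)})\preceq k^7I.\tag{15}$$

Call a type *retained* if it has at least $k^{-6}n$ inliers in $J_1$. For a retained type, let $w'_{jl}$ be this count divided by $n$; otherwise let $w'_{jl}=0$. Near types have $w'_{jl}\ge w_{jl}-5k^{-5}\ge w_{jl}/2$. Let $H\subseteq J_1$ consist of the inliers of retained types. There are $k^3$ types and at most $2\alpha n$ outliers, so $|J_1\setminus H|\le3\alpha n$.

*Transfer to the second view.* Fix a type and a real vector $U$. By Lemma 10(ii), an inlier of that type satisfies
$$U^\top A_l(z^{(1)})U\ge k^{-2}\,U^\top A_l(\phi_{jl})U\tag{16}$$
except with probability $k^{-20}$. This is a halfspace condition on the matrix $A_l(z^{(1)})$. By the VC inequality, simultaneously for all types and all $U$, at most $k^{-7}n$ inliers of the type violate it.

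So (16) holds for at least half of each retained type's inliers in $J_1$. With (15), this gives
$$\sum_{j,l}w'_{jl}A_l(\phi_{jl})\preceq2k^9I.\tag{17}$$
This bound includes retained types whose means are arbitrarily far away.

*Second filter.* Condition on the types and on everything used to construct $J_1$. The $z_a^{(2)}$, $a\in H$, remain independent with laws $\phi_{jl}+\xi$. Put $F_a=\operatorname{Re}B_{l_a}(z_a^{(2)})^{\otimes m}$.

By (17), each retained type has $A_l(\phi_{jl})\preceq2k^{15}I$. By (12), both $M_{l_a}(z_a^{(2)})$ and $F_a$ therefore have polynomially bounded second moments for $a\in H$. Chebyshev's inequality gives
$$\frac1n\sum_{a\in H}M_{l_a}(z_a^{(2)})\preceq k^{10}I,\qquad\sum_l\Big|\frac1n\sum_{a\in H,\,l_a=l}F_a-\sum_jw'_{jl}B_l\phi_{jl}^{\otimes m}\Big|\le\alpha .$$

Apply Lemma 8 to the matrices $M_{l_a}(z_a^{(2)})$, $a\in J_1$, with $\delta=k^{-3}$. It returns $J_2\subseteq J_1$ with $|H\triangle J_2|\le4\alpha n$ and moment bound $4k^{13}I$. Output
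$$\hat G_l=\frac1n\sum_{a\in J_2,\,l_a=l}F_a.$$

For any unit vectors $u_l$, we have $\langle u_{l_a},F_a\rangle^{2r}\le|\langle u_{l_a}^{\otimes r},Y_{l_a}(z^{(2)}_a)\rangle|^2$. Summing the moment bounds over the $k^2$ cells gives $\frac1n\sum_{a\in H\cup J_2}\langle u_{l_a},F_a\rangle^{2r}\le k^{16}$. By Hölder's inequality and $\alpha\ge k^{-2}$,
$$\frac1n\sum_{a\in H\triangle J_2}|\langle u_{l_a},F_a\rangle|\le(4\alpha)^{1-1/(2r)}k^{8/r}\le4\alpha k^{9/r}.$$
Taking the supremum over the $u_l$, the total error is at most $\alpha+4\alpha k^{9/r}\le\alpha k^{10/r}$. ∎

### 6.4 Subspaces containing the tensor powers

For each cell we construct matrices $\Pi_{l,m}$ on $(\mathbb R^d)^{\otimes m}$ with at most $k$ orthonormal rows, starting from $\Pi_{l,0}=1$.

At step $m\le t$, put $W_l=\Pi_{l,m-1}\otimes I$ and $f_{jl}=W_l\phi_{jl}^{\otimes m}$. Lemma 12, with order $2m$ and $B_l=W_l\otimes W_l$, gives symmetric estimates $\hat G_l$ of the matrices
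$$G_l=\sum_jw'_{jl}f_{jl}f_{jl}^\top .$$
Let the rows of $V_l$ be the $k$ eigenvectors of $\hat G_l$ with largest absolute eigenvalues, or all eigenvectors if there are fewer. Set $\Pi_{l,m}=V_lW_l$. We store only the matrices $V_l$, and evaluate $\Pi_{l,m}z^{\otimes m}$ recursively in polynomial time.

Put $Q_l=I-V_l^\top V_l$. Since $G_l$ has rank at most $k$, the Eckart–Young theorem gives $|Q_l\hat G_lQ_l|\le|\hat G_l-G_l|$. Dropping nonnegative cross terms,
$$\Big(\sum_j(w'_{jl})^2|Q_lf_{jl}|^4\Big)^{1/2}\le|Q_lG_lQ_l|\le2|\hat G_l-G_l| .$$

The losses $e_{jl,m}=|\phi_{jl}|^{2m}-|\Pi_{l,m}\phi_{jl}^{\otimes m}|^2$ satisfy $e_{jl,m}=|\phi_{jl}|^2e_{jl,m-1}+|Q_lf_{jl}|^2$. The triangle inequality over steps and cells gives
$$\Big(\sum_j\Big(\sum_{l:\,(j,l)\text{ near}}w_{jl}\,e_{jl,t}\Big)^2\Big)^{1/2}\le4t\alpha k^{10/r}.$$

Call component $j$ *captured* if some $l$ has $|\phi_{jl}|\le1$ and $e_{jl,t}\le k^{-4/r}$. By (14), a covered but uncaptured component has inner sum at least $k^{-4/r}/(4k)$. So the number $b^*$ of uncaptured components satisfies
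$$b^*\le b+(16t\,k^{14/r}\alpha k)^2\le b+k^{\eta/3}(\alpha k)^2.\tag{18}$$

### 6.5 A pair test

For fresh samples $x,x'$, draw $y\sim\mathcal N(0,2I)$ and put $z=(x-x'+\mathrm iy)/(2\rho)$. *Accept* if both of the following hold:

- $|\Pi_{l,t}z^{\otimes t}|\le\varepsilon^t$ for every $l$;
- $|\langle u,z\rangle|\le\varepsilon$ for every unit vector $u$ pointing from one list point to another.

For inliers from components $i$ and $j$, we have $z=h+\xi$, where $h=(\mu_i-\mu_j)/(2\rho)$ and now $\xi\sim\mathcal{CN}(\rho^{-2})$.

**If $i=j$, the test rejects with probability at most $k^{-10}$.** By Lemma 10(i) and Markov's inequality, the rejection probability is at most $k^3(t/(\varepsilon\rho)^2)^t+k^4e^{-\varepsilon^2\rho^2}$. This is small enough for large $K$.

**If $i,j$ are captured and $|\mu_i-\mu_j|>7\sqrt\varepsilon\rho$, the test accepts with probability at most $k^{-10}$.** Let $\phi=\phi_{il}$ and $\phi'=\phi_{jl'}$ witness capture. Write $h=\phi-\phi'+su$, where $su=(c_l-c_{l'})/(2\rho)$, $s\ge0$, and $u$ is a unit vector. If $c_l=c_{l'}$, take $s=0$ and $u=0$.

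Except with probability $3e^{-\varepsilon^2\rho^2}$, the inner products of $\xi$ with $\phi,\phi',u$ all have modulus at most $\varepsilon$. Acceptance then forces $|\langle u,h\rangle|\le2\varepsilon$. So we may assume $s\le3$ and $|h|\le5$.

Let $E=(I-\Pi_{l,t}^\top\Pi_{l,t})\phi^{\otimes t}$, so that $|E|\le k^{-2/r}$. Lemma 10(i), applied to $E^{\otimes6r}$, gives $\mathbb E|\langle E,z^{\otimes t}\rangle|^{12r}\le(6^t|E|)^{12r}$. By Markov's inequality and (11), except with probability $k^{-12}$,
$$|\langle E,z^{\otimes t}\rangle|\le6^tk^{-1/r}\le\varepsilon^t .$$
Acceptance now gives $|\langle\phi,z\rangle|^t\le2\varepsilon^t$, and hence $|\langle\phi,h\rangle|\le3\varepsilon$. The same holds for $\phi'$. Thus $|h|^2=\langle\phi-\phi'+su,h\rangle\le12\varepsilon$, which contradicts $|\mu_i-\mu_j|>7\sqrt\varepsilon\rho$.

### 6.6 The new list

Draw $n$ fresh samples, with $D=n/(4k)$ an integer. Test all ordered pairs. Using maximum flow, choose a largest set of accepted arcs with all in-degrees and out-degrees at most $D$. The degree bound limits the influence of each bad sample.

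Call a sample *sound* if it is an inlier from a captured component, and let $n_s$ be the number of sound samples. With probability $1-O(1/k)$:

- each component has between $D+1$ and $9D$ samples, and there are at most $8\alpha kD$ outliers;
- at most $n^2k^{-9}\le\alpha kD^2$ tests between sound samples make one of the two errors of Section 6.5;
- on every set of at least $D/2$ inliers, the Gaussian noise has second moment $O(\log k)$ in every direction.

For the last point, an $s\times d$ Gaussian matrix has operator norm above $\sqrt s+\sqrt d+x$ with probability at most $e^{-x^2/2}$. Take $x=2\sqrt{s\log(8ek)}$ and a union bound over the $\binom ns\le(8ek)^s$ sets of each size $s\ge D/2\ge d$.

The samples of each captured component carry a $D$-regular digraph. So we choose at least $Dn_s-\alpha kD^2$ arcs. Call a chosen arc *short* if its ends are sound and their means are within $7\sqrt\varepsilon\rho$. There are at most $9D(b^*+\alpha k)$ unsound samples, and each meets at most $2D$ chosen arcs. Hence at least
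$$Dn_s-20D^2(b^*+\alpha k)$$
arcs are short.

Call a sound sample *useful* if it has at least $D/2$ short outgoing arcs. At most $40D(b^*+\alpha k)$ sound samples fail to be useful. So all but $80(b^*+\alpha k)$ captured components have at least $D/2$ useful samples.

For a useful sample from component $j$, the heads of its short arcs have second moment about $\mu_j$ at most $98\varepsilon\rho^2+O(\log k)\le100\varepsilon\rho^2$ in every direction. Apply Lemma 9, with parameters $t=1$ and $w=1/2$, to all its out-neighbors, measured in units of $5\sqrt\varepsilon\rho$. At least a quarter of the outputs are within $C_1\sqrt\varepsilon\rho$ of $\mu_j$.

Choose a random sample, run this procedure on it, and keep a random output (an arbitrary point if there is none). Repeat $k^2$ times. Each component with at least $D/2$ useful samples is hit with probability at least $1/(32k)$ per trial, so with high probability all of them are covered. The number of missed means is an integer, and so it is at most
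$$81b^*+\lfloor80\alpha k\rfloor\le81b^*+(80\alpha k)^2 .$$
With (18), this proves Proposition 11. ∎

### 6.7 The classifier

Let $\rho=K\sqrt{\log k}$, and let $c(x)$ be the point of the final list nearest to $x$. Draw $k^2$ fresh samples as pivots. Label $x$ by the first pivot $x'$ with $|c(x)-c(x')|\le4\rho$, or arbitrarily if there is none.

Call a draw *proper* if it is an inlier from a covered component $j$ and $|c(x)-\mu_j|\le2\rho$. As in (13), a draw is improper with probability
$$\beta\le\alpha+2\alpha^2k^{1+\eta}+k^{-10}.$$

The balls of radius $6\rho$ about the means are disjoint. For covered $j$, let $\pi_j$ and $\beta_j$ be the probabilities that $c(x)$ lies in ball $j$ and $x$ is proper or improper, respectively. Only pivots landing in ball $j$ can label proper draws from $j$. If the first such pivot is proper, it labels all of them.

That pivot is improper with probability at most $\beta_j/\pi_j$, and there is no such pivot with probability at most $e^{-k/3}$. The expected mass of mislabelled draws is therefore at most $\beta+\sum_j\beta_j+e^{-k/3}\le2\beta+e^{-k/3}$. This completes the proof of Theorem 3. ∎
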